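\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\pd{\partial} \def\vphi{\varphi} \def\eps{\epsilon} \def\fr{\frac}
\def\hphi{{\hat\phi}} \def\cO{{\cal O}} \def\cS{{\cal S}}
\def\cN{{\cal N}} \def\cD{{\cal D}} \def\cA{{\cal A}} \def\cE{{\cal E}}

\begin{document}

\begin{center}
{\large\bf Primordial Spectrum of Quantum Gravity Inflation\\ to All Orders in Long-Wavelength Spacetime Fluctuations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We solve the evolution equations for scalar fluctuations in the inflation model of asymptotically background-free quantum gravity. Using a second-order truncation, Hamada found numerically that nonlinear terms keep the spectrum nearly scale-invariant to about three times the comoving Planck scale $m$, and asked how far this continues. We sum the coupling of a mode of momentum $k$ to a long-wavelength mode of amplitude $\vphi_0$ to all orders in the latter, at leading order in the small Weyl coupling of the early stage. For $\vphi_0=0$ the spectrum is obtained in closed form at every $k$. For $\vphi_0>0$ the scale $m$ is raised to $pm$, and we prove $e^{\vphi_0/2}\le p\le e^{\vphi_0}$. The spectrum vanishes at $k=\sqrt3\pi n\,pm$. At high momentum the transfer function approaches $3\sqrt3\cot z\,\sin(z/\sqrt3)$, where $z=k/pm$, whatever the value of $\vphi_0$. These nonlinear terms therefore postpone the breaking of scale invariance by a calculable factor, beyond which an infinite sequence of nodes and resonances appears.
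\end{abstract}

\section{Introduction and Summary}

\noindent
If the universe went through inflation \cite{inflation}, the structures observed today may have started out shorter than the Planck length. Their initial spectrum is then a question for quantum gravity. In the asymptotically background-free theory \cite{theory}, the conformal mode starts with large scale-invariant fluctuations. Inflation begins at the Planck scale, reduces their amplitude, and ends in a spacetime phase transition \cite{hhy06,hhy10}.

Hamada, Horata and Yukawa derived the linear evolution equations and solved them numerically \cite{hhy06}. They also solved them analytically at zero momentum and constant coupling. The spectrum turned out to be deformed above the comoving Planck scale $m$, and nonlinear effects were expected to restore a power law there \cite{hhy10}. To test this, Hamada \cite{hamada} derived the second-order terms and kept those that couple a mode of momentum $k$ to the longest-wavelength mode. We call these two the hard and soft modes. His numerical solution, which contains an adjustable strength $\Delta$ for this coupling, stays nearly flat beyond $k=3m$. He left open what higher orders do, how far the flatness extends, and whether new structures appear at higher momentum.

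Here we answer these questions for the soft--hard system. Let $\vphi_0$ be the initial amplitude of the soft mode. The primordial spectrum takes the form
\begin{equation}
 P(k)=\fr{\cA^2}{2b_c}\,T(k)^2 ,
 \label{spectrum}
\end{equation}
where $1/2b_c$ is the initial spectrum and $\cA$ is a damping factor independent of $k$. Our results for the transfer function $T$ are as follows.

First, the terms of all orders in the soft mode can be summed by a change of the time variable. The sum reproduces the soft--hard terms of \cite{hamada}. It also contains the terms nonlinear in the traceless field $h$, which were dropped there but are of the same size.

Second, for each $\vphi_0\ge0$ the nonlinear soft equations have exactly one solution with $p\ge1$, where $1/pm$ is the conformal duration of inflation seen by the hard mode. It satisfies
\begin{equation}
 e^{\vphi_0/2}\le p\le e^{\vphi_0}.
 \label{bounds}
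\end{equation}
For the amplitude used in \cite{hamada}, this gives $1.8<p<3.3$. A small negative $\vphi_0$ gives $p<1$.

Third, $T$ is given at every momentum by the quadrature (\ref{master}). For $\vphi_0=0$ we evaluate it in closed form, Eq.~(\ref{closed}).

Fourth, to all orders in $\vphi_0$ the spectrum has nodes at $k=\sqrt3\pi n\,pm$, $n=1,2,\dots$, and
\begin{equation}
 T(k)=3\sqrt3\;\fr{\cos z+o(1)}{\sin z+o(1)}\,\sin\fr{z}{\sqrt3},
 \qquad z=\fr{k}{pm}\to\infty .
 \label{universal}
\end{equation}
Thus the soft mode enters the high-momentum spectrum only through $p$. No power law is restored, and the boundary value problem has no solution at an infinite sequence of momenta.

Two approximations define the problem we solve. As in the calculation of \cite{hamada}, the equations are linear in the hard mode. In addition, we neglect the Weyl coupling during the first few e-foldings, where the relevant parameter is about $0.007$. Equation (\ref{spectrum}) holds at leading order in this parameter for fixed $k$, and we do not bound its remainder. The statements about $p$ and $T$ are exact for the problem so defined.

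\section{Asymptotically Background-Free Quantum Gravity}

\noindent
We recall only what is needed from \cite{theory,hamada}. The action is
\[
 I=\int d^4x\sqrt{-g}\,\Bigl\{-\fr1{t^2}C_{\mu\nu\lambda\sigma}^2-bG_4+\fr{M_{\rm P}^2}{2}R+{\cal L}_{\rm M}\Bigr\},
\]
with conformally invariant matter. The metric is written as $g_{\mu\nu}=e^{2\phi}(\eta e^h)_{\mu\nu}$, where $h^\mu_{~\nu}$ is traceless. The path integral measure adds the Riegert action \cite{riegert}, with coefficient $b_c=7$, which makes the whole diffeomorphism invariant. It also gives $\phi$ the initial spectrum $1/2b_c$.

The Riegert and Einstein--Hilbert terms drive inflation at the rate $H_{\rm D}=\sqrt{8\pi^2/b_c}\,M_{\rm P}$. We set $H_{\rm D}=1$ and take the initial scale factor to be $1$, so that $m=1$.

The running of $t$ is modeled by a mean field $\bar t^2(\tau)$ depending on the proper time $\tau$. It enters the equations through
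\[
 \eps(\tau)=\fr{b_c\,\bar t^2(\tau)}{32\pi^2},\qquad
 \bar t^2(\tau)=\fr1{\beta_0\log(\tau_\Lambda^2/\tau^2)} ,
\]
and diverges at the transition time $\tau_\Lambda$. For the values $\beta_0=0.4$ and $\tau_\Lambda=60$ of \cite{hamada}, $\eps(1)\simeq0.007$. The Riegert action also acquires a factor $\bar B=1-O(\bar t^2)$. This factor matters only at late times, when momenta have redshifted away, so it affects only $\cA$. We set $\bar B=1$.

\section{Inflationary Solution and Evolution Equation of Fluctuations}

\subsection{Equations and boundary conditions}

A homogeneous conformal factor $u$ obeys
\begin{equation}
 u''''=3e^{2u}Z,\qquad Z=u''+u'^2 ,
 \label{hom}
\end{equation}
where the prime is the derivative with respect to its conformal time. The inflationary solution is $\hphi=-\log(1-\eta)=\tau$, with $0\le\eta<1$.

Scalar fluctuations are described by $\phi=\hphi+\vphi$, $h_{00}=h$ and $h_{ij}=\delta_{ij}h/3$. In terms of $\Phi=\vphi+h/6$, the line element is exactly
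\begin{equation}
 e^{2(\hphi+\Phi)}\bigl(-e^{-4h/3}d\eta^2+d{\bf x}^2\bigr).
 \label{metric}
\end{equation}
The linear equations about any solution $u$ of (\ref{hom}) are known \cite{hhy06,hamada}. The trace equation is $\cO\Phi=\cS h$, where
\begin{align}
 \cO\Phi&=(\pd^2+k^2)^2\Phi-3(e^{2u}\Phi')'-3e^{2u}(k^2+2Z)\Phi ,\label{O}\\
 \cS h&=\tfrac29k^2(h''+k^2h)-\tfrac23u'h'''-\tfrac83u''h''-4u'''h'
   -\tfrac29k^2(5u'h'+8u''h)\nonumber\\
 &\quad+e^{2u}\bigl(2u'h'-\tfrac23k^2h-4Zh\bigr).\label{S}
\end{align}
The constraint equation is
\begin{align}
 h''+\tfrac13k^2h+\eps\Bigl\{&\Phi''+2u'\Phi'+(k^2+6u''-3e^{2u})\Phi+\tfrac23u'h'\nonumber\\
 &+\bigl(\tfrac23u''-\tfrac43u'^2-\tfrac29k^2+e^{2u}\bigr)h\Bigr\}=0 .
 \label{constraint}
\end{align}
Matter contributes to neither equation. We use the boundary conditions of \cite{hamada}:
\begin{equation}
 \Phi=\Phi_i,\quad \Phi'=\Phi''=\Phi'''=h=0\quad\text{at }\eta=0,
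 \qquad h=3\Phi\quad\text{at }\tau_\Lambda .
 \label{bc}
\end{equation}
The initial value of $h'$ is left free and is fixed by the last condition.

\subsection{Separation of the early and late stages}

After a few e-foldings the terms with $k$ are negligible. With a dot for $\pd_\tau$, the trace equation about $\hphi$ factorizes as \cite{hhy06}
\[
 (\pd_\tau+4)(\pd_\tau^2+3\pd_\tau+3)\bigl(\dot\Phi-\Phi+\tfrac23h\bigr)=0 .
\]
Hence $h=\fr32(\Phi-\dot\Phi)$ up to terms that fall as $e^{-3\tau/2}$. Substitute this into (\ref{constraint}) and put $y=\dot\Phi+\Phi$. The constraint and the final condition become
\[
 \ddot y-\dot y=\tfrac73\eps(\tau)\,y,\qquad y(\tau_\Lambda)=0 .
\]
The solution is unique up to normalization. Since $\pd_\tau(e^{-\tau}\dot y)=\fr73\eps e^{-\tau}y$, it has one sign and decreases in magnitude. Integrating this relation gives $\dot y/y=O(\eps)+O(e^{\tau-\tau_\Lambda})$ at early times.

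The final condition therefore removes the growing mode $\Phi\propto e^\tau$. What remains is a plateau $\Phi\simeq\Phi_\infty(k)$, followed by a slow decay that does not depend on $k$:
\[
 \Phi(\tau_\Lambda,k)=\cA\,\Phi_\infty(k),\qquad
 \cA=\int_0^{\tau_\Lambda}d\tau\,e^{\tau-\tau_\Lambda}\fr{y(\tau)}{y(0)} .
\]
Transients of order $e^{-\tau_\Lambda}$ have been dropped. A soft mode can change $\cA$, but not its independence of $k$.

At leading order, the shape of the spectrum is thus determined by the following problem:
\begin{quote}
Set $\eps=0$, keep the initial conditions in (\ref{bc}), and require $\Phi$ to remain bounded as $\eta\to1$.
\end{quote}
We define $T=\Phi_\infty/\Phi_i$, which gives (\ref{spectrum}).\footnote{A coupling that stays zero until the transition is used for the homogeneous background in \cite{entropy}.} On the plateau $h=\fr32\Phi$. The field $h$ is therefore as large as $\Phi$, however weak the coupling, and a nonlinear treatment must keep both.

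\section{How To Sum Nonlinear Terms}

\subsection{Local conformal time}

We divide each field into a soft part and a hard part, $\Phi=\Phi_L+\Phi_S$ and $h=h_L+h_S$. In \cite{hamada} the soft momentum is $\lambda=m/60$, and we neglect its gradients. We then use the separate-universe construction \cite{separate} and define
\begin{equation}
 u=\hphi+\Phi_L,\qquad s=\int_0^\eta e^{-2h_L/3}\,d\eta .
 \label{local}
\end{equation}
The line element (\ref{metric}) becomes, without approximation,
\[
 e^{2(u+\Phi_S)}\bigl(-e^{-4h_S/3}ds^2+d{\bf x}^2\bigr).
\]
This is again of the form (\ref{metric}), and the soft mode has been absorbed into the background. By diffeomorphism invariance, $u(s)$ obeys (\ref{hom}) and the hard mode obeys
\begin{equation}
 \cO\Phi_S=\cS h_S,\qquad h_S''+\tfrac13k^2h_S=0 .
 \label{hard}
\end{equation}
From now on the prime denotes $\pd_s$. These equations hold to all orders in $\Phi_L$ and $h_L$. The initial conditions for the hard mode keep their form in the variable $s$.

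To compare with \cite{hamada}, multiply the first equation by $-2e^{-8h_L/3}$ and expand it to first order in the soft fields. The operator $(\pd_s^2+k^2)^2$, for example, produces
\begin{align*}
 &-8\pd_\eta h_L\,\pd_\eta^3\Phi_S-\tfrac{16}3\pd_\eta^2h_L\,\pd_\eta^2\Phi_S
 -\tfrac43\pd_\eta^3h_L\,\pd_\eta\Phi_S\\
 &\qquad-\tfrac83k^2\pd_\eta h_L\,\pd_\eta\Phi_S
 +\tfrac{16}3k^2h_L(\pd_\eta^2+k^2)\Phi_S .
\end{align*}
These are the corresponding terms in Appendix B of \cite{hamada}, for $\Delta/2\pi=\lambda$ and negligible soft gradients. The other $h_L\Phi_S$, $\Phi_Lh_S$ and $\Phi_L\Phi_S$ terms agree in the same way.

We still need the constraint for the soft mode. At long wavelengths the division into soft and hard parts is arbitrary. We therefore close the system by requiring that the hard equation at $k\to0$ be the linearization of the soft one. The hard equation reads $\pd_\eta^2h_S+\fr23\pd_\eta h_L\,\pd_\eta h_S=0$, and so
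\begin{equation}
 \pd_\eta^2h_L+\tfrac13(\pd_\eta h_L)^2=0 .
 \label{schwarz}
\end{equation}
This says that the Schwarzian derivative of $s(\eta)$ vanishes. The solution with $h_L(0)=0$ is
\begin{equation}
 e^{h_L/3}=1+(p-1)\eta,\qquad s=\fr{\eta}{1+(p-1)\eta},
 \label{mobius}
\end{equation}
with a constant $p>0$. The end of inflation, $\eta=1$, lies at $s=S\equiv1/p$.

\subsection{Solution for the soft mode}

It remains to determine $p$ from $\Phi_L(0)=\vphi_0$. Put
\[
 \sigma=ps,\qquad U=u-\log p,\qquad \beta=1-1/p .
\]
Then $U(\sigma)$ again obeys (\ref{hom}), and $1-\eta=(1-\sigma)/(1-\beta\sigma)$. The initial conditions (\ref{bc}) state that $U$ agrees through third order at $\sigma=0$ with
\[
 U_*=U_0-\log(1-\sigma)+\log(1-\beta\sigma),\qquad U_0=\vphi_0-\log p .
\]
That is,
\begin{equation}
 U(0)=U_0,\qquad \pd_\sigma^nU(0)=(n-1)!\,(1-\beta^n),\quad n=1,2,3 .
 \label{data}
\end{equation}
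Note that $U-U_*=\Phi_L-\vphi_0$.

For $|\beta|<1$ the three derivatives in (\ref{data}) are positive. Appendix A proves the following for such data. The solution ends at a finite time $\sigma_e$, where $U=-\log(\sigma_e-\sigma)+o(1)$. The time $\sigma_e$ is continuous and strictly decreasing in each of the four data. It ranges from $\infty$ to $0$ as $U_0$ runs over the real line.

Now $\Phi_L$ is bounded if and only if $\sigma_e=1$. In that case
\begin{equation}
 \Phi_L\to2\log p\qquad(\eta\to1).
 \label{plateau}
\end{equation}
The condition $\sigma_e=1$ fixes a unique continuous function $U_0(\beta)$, with $U_0(0)=0$. On $0\le\beta<1$ the derivatives in (\ref{data}) decrease with $\beta$, so $U_0(\beta)$ increases. Therefore $\vphi_0=U_0(\beta)-\log(1-\beta)$ maps $[0,1)$ bijectively onto $[0,\infty)$. This proves that there is exactly one solution with $p\ge1$. The inequality $U_0\ge0$ is the upper bound in (\ref{bounds}).

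For the lower bound, direct differentiation gives
\[
 \fr{\pd_\sigma^4U_*}{3e^{2U_*}\bigl[\pd_\sigma^2U_*+(\pd_\sigma U_*)^2\bigr]}
 =p^4e^{-2\vphi_0}(1-\gamma)(1-\gamma^4),\qquad
 \gamma=\fr{\beta(1-\sigma)}{1-\beta\sigma}\in[0,1).
\]
Suppose that $p^2<e^{\vphi_0}$. This ratio is then less than one, so $U_*$ is a subsolution. The comparison principle of Appendix A gives $U\ge U_*$, that is, $\Phi_L\ge\vphi_0$. By (\ref{plateau}) this means $p^2\ge e^{\vphi_0}$, a contradiction. The proof of (\ref{bounds}) is complete.

Near $\vphi_0=0$, and for either sign, Appendix B gives
\begin{equation}
 \log p=\fr47\,\vphi_0+\fr4{343}\cdot\fr{7351}{7353}\,\vphi_0^2+O(\vphi_0^3).
 \label{series}
\end{equation}
The amplitude used in \cite{hamada} is $\vphi_0=\pi/\sqrt{b_c}\simeq1.19$. The two terms shown then give $p\simeq2.0$, inside the range (\ref{bounds}). The initial distribution is symmetric in $\vphi_0$, so a soft mode that lowers the scale is as likely as one that raises it.

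\section{Solution for the Hard Mode and Primordial Spectrum}

\subsection{Transfer function}

We drop the subscript $S$ and write $r=S-s$, $x=kr$ and $z=kS$. The constraint in (\ref{hard}) gives $h=c\,g$, with $g=\sin(ks/\sqrt3)$ and a constant $c$. The source (\ref{S}) reduces to
\begin{equation}
 \cS g=\tfrac4{27}k^4g-\tfrac89k^2(u'g)'-4u'''g'
 +e^{2u}\bigl(2u'g'-\tfrac23k^2g-4Zg\bigr).
 \label{Sg}
\end{equation}

By Appendix A, the coefficients of $\cO$ and $\cS$ approach their de Sitter values as $r\to0$, with relative error $O(r^{3/2})$. The solutions of $\cO\Phi=0$ therefore behave as $r^{-1}$, $r^{(3\pm i\sqrt3)/2}$ and $r^4$. Also, $\cO1\simeq-12r^{-4}$ and $\cS1\simeq-8r^{-4}$. Every solution of (\ref{hard}) is thus a multiple of the growing solution plus $\fr23h(S)+O(r)$. A bounded solution has
\begin{equation}
 \Phi_\infty=\tfrac23\,c\,\sin(z/\sqrt3).
 \label{node}
\end{equation}

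Let $w$ be the unique solution of $\cO w=0$ with $w\simeq x^4/15$ as $r\to0$. The operator $\cO$ is formally self-adjoint, so $w\,\cO\Phi=W'$, where
\[
 W=w\Phi'''-w'\Phi''+w''\Phi'-w'''\Phi+(2k^2-3e^{2u})(w\Phi'-w'\Phi).
\]
As $r\to0$, $W$ tends to a nonzero multiple of the coefficient of $r^{-1}$ in $\Phi$. Integrating from $0$ to $S$, we find that $\Phi$ is bounded if and only if $cD=\Phi_iN$, where
\begin{equation}
 N=\bigl[w'''+(2k^2-3e^{2u})w'\bigr]_{s=0},\qquad D=\int_0^Sds\;w\,\cS g .
 \label{ND}
\end{equation}
The transfer function, to all orders in the soft mode, is therefore
\begin{equation}
 T(k)=\fr23\,\fr{N}{D}\,\sin\fr{z}{\sqrt3}.
 \label{master}
\end{equation}

\subsection{Closed form in the linear case}

For $\vphi_0=0$ we have $u=-\log r$ and $z=k/m$. The operator factorizes:
\[
 x^4k^{-4}\cO=(L+7)L,\qquad L=x^2\pd_x^2-2x\pd_x+x^2-4 .
\]
Hence $w=x^2j_2(x)$, where $j_l$ is the spherical Bessel function.\footnote{The equation $Lw=0$ is that of the conformally flat scalar mode of Einstein--Weyl gravity in de Sitter space \cite{ivanov}.} Using $Lw=0$ and $w_x=x^2j_1-xj_2$, we obtain $N=-k^3\cN(z)/z$, where
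\begin{equation}
 \cN(z)=z(z^2+3)j_1(z)-3(z^2+1)j_2(z).
\end{equation}

For the denominator, (\ref{Sg}) becomes
\[
 k^{-4}\cS g=\Bigl(\fr4{27}-\fr{14}{9x^2}-\fr8{x^4}\Bigr)g+\Bigl(\fr8{9x}+\fr6{x^3}\Bigr)g_x .
\]
One integration by parts gives
\[
 D=k^3\int_0^zdx\,g\Bigl[\Bigl(\fr{4x^2}{27}+\fr29+\fr{16}{x^2}\Bigr)j_2
 -\Bigl(\fr{8x}9+\fr6x\Bigr)j_1\Bigr].
\]
By the Bessel recurrences, the square bracket equals $-\fr29(\cD_{xx}+\fr13\cD)$, where
\begin{align}
 \cD(z)&=(z^2-6)j_2(z)-3zj_1(z)+7J(z),\\
 J(z)&=\sqrt3\int_0^zdx\,j_0(x)\sin\fr{z-x}{\sqrt3}.\nonumber
\end{align}
Here we used $J_{xx}+\fr13J=j_0$. Since $\cD=O(x^2)$ at the origin, two more integrations by parts give $D=-2k^3\cD(z)/(9\sqrt3)$. We arrive at
\begin{equation}
 T=3\sqrt3\;\fr{\cN(z)}{z\,\cD(z)}\,\sin\fr z{\sqrt3}.
 \label{closed}
\end{equation}
With $z_\pm=(1\pm1/\sqrt3)z$ and ${\rm Cin}\,z=\int_0^zdx\,(1-\cos x)/x$, the remaining integral is
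\[
 J=\fr{\sqrt3}2\Bigl[({\rm Si}\,z_++{\rm Si}\,z_-)\sin\fr z{\sqrt3}
 -({\rm Cin}\,z_+-{\rm Cin}\,z_-)\cos\fr z{\sqrt3}\Bigr].
\]

At low momentum,
\[
 T=\fr87\Bigl[1+\fr{19}{5292}z^2+O(z^4)\Bigr].
\]
The value $8/7$ agrees with the derivative of (\ref{plateau}) with respect to $\vphi_0$, computed independently from (\ref{series}). The small coefficient of $z^2$ explains why the linear spectrum is so flat for $k<m$.

At $z=1,2,3$, Eq.~(\ref{closed}) gives $T/T(0)\simeq0.99,\ 0.80,\ 0.32$. There is a zero of $\cN$ between $z=3.5$ and $3.6$, a node at $z=\sqrt3\pi\simeq5.44$, and a pole between $z=6$ and $2\pi$. This offers an explanation of the large undulations that \cite{hamada} reports for the linear equations.

\subsection{Nodes and resonances to all orders}

For any soft amplitude, (\ref{node}) shows that every solution has $\Phi_\infty=0$ at
\begin{equation}
 k=\sqrt3\,\pi n\,pm,\qquad n=1,2,\dots ,
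 \label{nodes}
\end{equation}
where $m$ has been restored. These are the nodes of the wave $h$, which travels at speed $1/\sqrt3$ for a conformal time $1/pm$. Scale invariance cannot extend to the first of them. For $m=0.02\,{\rm Mpc}^{-1}$ and $\vphi_0=\pi/\sqrt7$, the bounds (\ref{bounds}) place this node between $0.19$ and $0.36\,{\rm Mpc}^{-1}$.

Appendix C proves that, for a fixed soft background and $z\to\infty$,
\begin{equation}
 N=k^3z\,[\cos z+o(1)],\qquad D=\fr{2\sqrt3}{27}\,k^3z\,[\sin z+o(1)].
 \label{asym}
\end{equation}
Substitution in (\ref{master}) gives (\ref{universal}). The exponential factor of the conformal mode multiplies only the second-derivative part of $\cO$. It changes the duration $S$, but drops out of the shape at high momentum. Neither (\ref{nodes}) nor (\ref{asym}) uses the closure (\ref{schwarz}). Both hold, with $p=1/S$, for any soft background of the class treated in Appendix A.

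By (\ref{asym}), $D$ has a zero at some $z_n=n\pi+o(1)$ for every large $n$, and $N\ne0$ there. The condition $cD=\Phi_iN$ then has no solution, because the wave $h$ fails to excite the growing mode that it is supposed to cancel. Since $n/\sqrt3$ is equidistributed modulo one, $\sin(z_n/\sqrt3)\neq0$ for infinitely many $n$. Thus $T$ has infinitely many poles, near which the linear treatment of the hard mode breaks down. Their positions do not depend on the initial data chosen for the hard field $\Phi$, since $D$ does not involve those data.

We can also draw a conclusion for the system of \cite{hamada} before its reduction to soft and hard modes. There the constraint is kept linear. At $\eps=0$ it gives $h(\eta,{\bf k})\propto\sin(k\eta/\sqrt3)$, whatever the trace equation may be. The condition $\Phi=h/3$ then makes $\Phi(\tau_\Lambda,{\bf k})$ vanish at $k=\sqrt3\pi nm/(1-e^{-\tau_\Lambda})$. This remains true with the full momentum convolutions and with nonlinear terms of any order in the trace equation. In this limit, adding such terms cannot extend the flat region found in \cite{hamada} to $5.45\,m$. The shift of the nodes in (\ref{nodes}) comes from the nonlinear terms of the constraint.

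Two problems remain. One is the interaction among hard modes of comparable momenta, which lies outside the present summation. The other is the final condition itself. In Weyl-squared gravity the growing mode of the gravitational potential is regarded as an artifact of the longitudinal gauge \cite{ivanov,palomares}. The resonances arise from requiring this mode to be absent. A formulation in which the dynamics determines the transition surface may therefore be needed to obtain a smooth spectrum above $pm$.

\appendix

\section{Solutions of the Homogeneous Equation}

Consider (\ref{hom}) with $u',u'',u'''>0$ at $s=0$. These derivatives remain positive. In this region the right-hand side increases with each of $u$, $u'$ and $u''$. The standard comparison theorem for cooperative systems then applies: solutions with ordered data remain ordered, together with their first three derivatives. Likewise, a subsolution stays below the solution with the same data.

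\paragraph{Approach to de Sitter space}
The quantity $E=2u'u'''-u''^2-3e^{2u}u'^2$ is conserved. Following the type of substitution used by Starobinsky \cite{inflation}, we regard $\chi=(u'e^{-u})^{3/2}$ as a function of $u$. It obeys
\[
 \chi_{uu}+3\chi_u+V_\chi=f,\qquad
 V=\tfrac98\chi^2-\tfrac{27}8\chi^{2/3},\qquad
 f=\tfrac34E\,e^{-4u}\chi^{-5/3}.
\]
Since $u'\ge u'(0)$, we have $\chi>0$ and $f=O(e^{-3u/2})$. Moreover,
\[
 \fr{d}{du}\Bigl(\tfrac12\chi_u^2+V\Bigr)\le-2\chi_u^2+\tfrac14f^2 .
\]
Hence the solution exists for all large $u$, $\chi$ is bounded, the energy converges, and $\chi_u$ is square integrable.

The variation of $\chi$ over a unit interval therefore tends to zero. So do the variations of $V$ and, by convergence of the energy, of $\chi_u^2$. It follows that $\chi_u\to0$. Integrating the equation over unit intervals gives $\int V_\chi\,du\to0$, which forces $\chi\to1$.

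This point is a sink with exponents $(-3\pm i\sqrt3)/2$, and now $f=O(e^{-4u})$. Thus $\chi-1$ and its derivatives are $O(e^{-3u/2})$, locally uniformly in the data. The lifetime $S=\int du\,e^{-u}\chi^{-2/3}$ is finite and continuous in the data. With $r=S-s$,
\begin{equation}
 \pd_s^j(u+\log r)=O(r^{3/2-j}),\qquad j=0,\dots,4 .
 \label{approach}
\end{equation}

\paragraph{Monotonicity and range of the lifetime}
By comparison, $S$ does not increase when the data increase. If the data of $u_1$ dominate those of $u_2$ and differ from them, then $u_1-u_2$ is nondecreasing and becomes positive. Equal lifetimes would give $u_1-u_2\to0$ by (\ref{approach}). Hence $S$ is strictly decreasing in the data.

As $u(0)\to-\infty$, $u-u(0)$ tends to a cubic polynomial on every bounded interval, so $S\to\infty$. As $u(0)\to+\infty$, we use $u''''\ge3e^{2u(0)}u'(0)^2$. Fix $s_1>0$. For large $u(0)$, either the solution has ended by $s_1$, or its data there exceed those of the solution $-\log(2s_1-s)$. Hence $S\le2s_1$, and so $S\to0$.

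\section{Expansion in the Soft Amplitude}

Put $\theta=-\log(1-\sigma)$ and $U=\theta+\nu$, and let a dot denote $\pd_\theta$. Equation (\ref{hom}) becomes
\begin{gather*}
 (\pd_\theta-1)(\pd_\theta+4)(\pd_\theta^2+3\pd_\theta+3)\nu=Q+O(\nu^3),\\
 Q=3\dot\nu^2+6\nu(\ddot\nu+3\dot\nu)+12\nu^2 .
\end{gather*}
The required solutions form the stable manifold of $\nu=0$, which is analytic. To order $\beta^2$, the data (\ref{data}) for $\nu$ and its first three derivatives are $(U_0,\,-\beta,\,\beta-\beta^2,\,-\beta+3\beta^2)$.

Write $\langle F\rangle=\int_0^\infty d\theta\,e^{-\theta}F$. Applying this average to the equation and integrating by parts gives
\[
 12U_0-9\beta-4\beta^2=-\langle Q\rangle+O(\beta^3).
\]
At first order $U_0=\fr34\beta$ and $\nu=\beta n$, where
\[
 \ddot n+3\dot n+3n=\tfrac14e^{-4\theta},\qquad n(0)=\tfrac34,\quad\dot n(0)=-1 .
\]
A Laplace transform gives $K\equiv\langle ne^{-4\theta}\rangle=181/1548$. Let $X=\langle n^2\rangle$ and $Y=\langle\dot n^2\rangle$. Multiplying the equation for $n$ by $n$ and by $\dot n$ and averaging, we get
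\[
 5X-Y=\tfrac14K+\tfrac38,\qquad 3X+7Y=\tfrac52K+\tfrac{37}{16}.
\]
Therefore $\langle Q\rangle=\beta^2(3Y-6X+\fr32K)=\fr{2449}{9804}\beta^2$, and
\[
 U_0=\tfrac34\beta+\tfrac{36767}{117648}\beta^2+O(\beta^3).
\]
With $\ell=\log p$ and $\beta=1-e^{-\ell}$, this gives
\[
 \vphi_0=U_0+\ell=\tfrac74\ell-\tfrac{7351}{117648}\ell^2+O(\ell^3).
\]
Inverting this series yields (\ref{series}).

\section{High-Momentum Estimate}

We work on $0<x\le z$. Let $\cE=e^{2u}/k^2$ and $\rho=w_{xx}+w$. The equation $\cO w=0$ reads
\begin{equation}
 \rho_{xx}+\rho=3\cE\rho+3\cE_xw_x+6\cE(u_{xx}+u_x^2)w .
 \label{rho}
\end{equation}
By (\ref{approach}), $\cE=O(x^{-2})$, $\cE_x=O(x^{-3})$ and $\pd_x^ju=O(x^{-j})$, uniformly in $k$. The relative deviations from the de Sitter values are $O((x/k)^{3/2})$. The Volterra equation for $w$ based at $x=0$ then shows that $w=O(x^4)$ for $x\le1$, uniformly in $k$. It also shows that $w\to w_0=x^2j_2$ with three derivatives on each bounded interval, as $k\to\infty$.

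For $x\ge1$, let $M(x)$ be the supremum of $|\rho|+|\rho_x|$ on $[1,x]$. Then $|w|+|w_x|\le C(1+xM)$, so the right-hand side of (\ref{rho}) is bounded by $Cx^{-2}(1+M)$. Gronwall's inequality bounds $M$ uniformly in $k$. Consequently $w$ and $w_x$ are $O(x)$, and $\rho$ is a bounded wave of unit frequency plus $O(1/x)$.

Beyond any fixed point $x_1$, $\rho$ differs by $O(1/x_1)$ from the free wave with the same data at $x_1$. The same holds for $\rho_0=w_{0,xx}+w_0$. Letting first $k\to\infty$ and then $x_1\to\infty$, we see that $\rho-\rho_0\to0$ uniformly on $[1,z]$. Hence
\[
 w(z)=-z\sin z+o(z),\qquad w_x(z)=-z\cos z+o(z).
\]
Since $N=-k^3(w_x+\rho_x-3\cE w_x)|_{x=z}$, the first formula in (\ref{asym}) follows.

The region $x\le1$ contributes $O(k^3)$ to $D$. For $x\ge1$, (\ref{Sg}) gives $k^{-4}\cS g=\fr4{27}g-\fr89u_xg_x+O(x^{-2})$. Thus
\[
 k^{-3}D=\fr4{27}\int_1^zdx\,wg-\fr89\int_1^zdx\,u_xwg_x+O(\log z).
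\]
Both $G=g$ and $G=g_x$ satisfy $G_{xx}=-G/3$, and therefore
\[
 \tfrac23wG=\rho G+\pd_x(wG_x-w_xG).
\]
The frequencies $1$ and $1/\sqrt3$ differ, so $\int_1^zdx\,\rho g=O(\log z)$. With $g(z)=0$ and $g_x(z)=-1/\sqrt3$, the first integral is $-\fr{\sqrt3}2w(z)+O(\log z)$. In the second integral the same identity and one integration by parts give $O(\log z)$, because $u_x=O(1/x)$ and $u_{xx}=O(1/x^2)$. We conclude that
\[
 k^{-3}D=-\fr{2\sqrt3}{27}\,w(z)+O(\log z),
\]
which is the second formula in (\ref{asym}).

\begin{thebibliography}{99}
\bibitem{inflation} A. Starobinsky, Phys. Lett. B {\bf 91} (1980) 99; A. Guth, Phys. Rev. D {\bf 23} (1981) 347; K. Sato, Mon. Not. R. Astron. Soc. {\bf 195} (1981) 467.
\bibitem{theory} K. Hamada and F. Sugino, Nucl. Phys. B {\bf 553} (1999) 283; K. Hamada, Prog. Theor. Phys. {\bf 108} (2002) 399.
\bibitem{hhy06} K. Hamada, S. Horata and T. Yukawa, Phys. Rev. D {\bf 74} (2006) 123502, astro-ph/0607586.
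\bibitem{hhy10} K. Hamada, S. Horata and T. Yukawa, Phys. Rev. D {\bf 81} (2010) 083533, arXiv:0908.0192.
\bibitem{hamada} K. Hamada, Universe {\bf 10} (2024) 33, arXiv:2306.01384.
\bibitem{riegert} R. Riegert, Phys. Lett. B {\bf 134} (1984) 56; I. Antoniadis and E. Mottola, Phys. Rev. D {\bf 45} (1992) 2013.
\bibitem{entropy} K. Hamada, \emph{Quantum Gravity Effective Action Provides Entropy of The Universe}, arXiv:2401.09672.
\bibitem{separate} D. Salopek and J. Bond, Phys. Rev. D {\bf 42} (1990) 3936; L. Dai, E. Pajer and F. Schmidt, \emph{On Separate Universes}, arXiv:1504.00351.
\bibitem{ivanov} M. Ivanov and A. Tokareva, \emph{Cosmology with a light ghost}, arXiv:1610.05330.
\bibitem{palomares} A. Palomares, Y. Zhang and J. Kim, \emph{Gauge-independent approach to inflation in quadratic gravity}, arXiv:2604.22725.
\end{thebibliography}

\end{document}
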